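\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{Result}{Result}[section]
\newtheorem{Thm}[Result]{Theorem}
\newtheorem{Prop}[Result]{Proposition}
\newtheorem{Lemma}[Result]{Lemma}
\newtheorem{Cor}[Result]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\JJ}{\hat J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Subprojective and superprojective $J$-sums]{Subprojective and superprojective $J$-sums of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for Bellenot's space $\JJ(\Phi)$ to be subprojective, and for each of $J(\Phi)$ and $\JJ(\Phi)$ to be superprojective. In particular, a $J$-sum of superprojective spaces need not be superprojective, which answers a question of Gonz\'alez and Pello: the $J$-sum of copies of $\ell_p$ is superprojective exactly when $1<p\le2$.
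\end{abstract}

\maketitle

\section{Introduction}

The construction of James \cite{James} and Lindenstrauss \cite{Lin} realises each separable Banach space as the quotient of a bidual $X^{**}$ by $X$, and weakly compactly generated spaces are treated in \cite{DFJP}. The $J$-sums of Bellenot \cite{Bel} provide a common framework. A sequence $\Phi$ of contractions $\phi_n\colon X_n\to X_{n+1}$ gives rise to a space $\JJ(\Phi)$ of sequences of finite quadratic variation and to its subspace $J(\Phi)$ of null sequences. The quotient $Z=\JJ(\Phi)/J(\Phi)$ is the direct limit of the spaces $X_n$.

Gonz\'alez and Pello \cite{GP} proved that, when the $X_n$ are subprojective, each infinite-dimensional subspace of $J(\Phi)$ has an infinite-dimensional subspace that is complemented in $\JJ(\Phi)$. They deduced that $\JJ(\Phi)$ is subprojective under either of two further hypotheses: that $Z$ is subprojective, or that the quotient map is strictly singular. Both are covered by their later three-space criterion \cite[Theorem~2.7]{GP3}, which is again only sufficient. They also asked in \cite{GP} whether $J(\Phi)$ inherits superprojectivity from the $X_n$, and if not, which conditions are needed.

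Here we solve both problems for arbitrary $\Phi$. Theorem~\ref{sub} states that $\JJ(\Phi)$ is subprojective if and only if the $X_n$ are, and every subspace of $Z$ that has a basis with a lower $2$-estimate and contains no copy of $\ell_2$ has an infinite-dimensional subspace complemented in $Z$. Theorems \ref{superJ} and~\ref{superJJ} characterise the superprojectivity of $J(\Phi)$ and of $\JJ(\Phi)$. The answer to the question in \cite{GP} is positive for finite-dimensional $X_n$, but negative in general: the $J$-sum of copies of $X$ is superprojective if and only if $X$ is superprojective and $X^*$ contains no basic sequence with a lower $r$-estimate for any $r<2$ (Corollary~\ref{JX}). This fails for $c_0$ and for $\ell_p$, $p>2$. The threshold comes from Young's inequality for Stieltjes integrals \cite{Young} and from its failure at the critical exponent. We do not address the other problem mentioned in \cite{GP}, on the duals and preduals of general superprojective spaces.

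Subspaces are always closed, and operators are bounded and linear. Following Whitley \cite{Whi}, $X$ is \emph{subprojective} if each of its infinite-dimensional subspaces contains one that is infinite-dimensional and complemented in $X$, and \emph{superprojective} if each of its infinite-codimensional subspaces lies in one that is infinite-codimensional and complemented. The first property passes to subspaces, the second to quotients, and both to finite direct sums. The spaces $c_0$ and $\ell_p$, $1<p<\infty$, have both, and $\ell_1$ is not superprojective. See \cite{Whi,OS,GPsup} for these facts, and \cite{AGM} for recent results on the James tree space.

\section{Definitions and basic facts}

Let $\N_0=\N\cup\{0\}$. We fix real or complex Banach spaces $(X_n)_{n\in\N_0}$ with $X_0=0$, and operators $\phi_n\colon X_n\to X_{n+1}$ of norm at most one. Their compositions are denoted by $\phi_n^m\colon X_n\to X_m$ for $n\le m$, where $\phi_n^n$ is the identity. For $x=(x(n))\in\prod X_n$ and $S=\{p_0<\dots<p_k\}\subset\N_0$, put
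\[
\sigma(x,S)=\Bigl(\sum_{i=1}^k\bigl\|x(p_i)-\phi_{p_{i-1}}^{p_i}x(p_{i-1})\bigr\|^2\Bigr)^{1/2},
\qquad \|x\|=\sup_S\sigma(x,S).
\]

\begin{Def}
\cite{Bel} The space $\JJ=\JJ(\Phi)$ consists of those $x$ with $\|x\|<\infty$, and $J=J(\Phi)$ is its subspace defined by $\|x(n)\|\to0$.
\end{Def}

As $\|x(n)\|=\sigma(x,\{0,n\})$, the norm $\|\cdot\|_J$ used in \cite{Bel,GP} satisfies $\|x\|_J\le\|x\|\le\sqrt2\|x\|_J$, so these are the usual spaces. Call $x$ eventually constant if $x(m+1)=\phi_mx(m)$ for all large $m$. Let $Z$ be the Hausdorff completion of the space of such sequences under the seminorm $\lim_m\|x(m)\|$.

For an interval $I\subseteq\N$, the projection $P_I$ replaces the coordinates outside $I$ by zero, and $P_n=P_{[1,n]}$. For $n\in\N$, define an isometric embedding $\iota_n\colon X_n\to\JJ$ and a projection $Q_n$ by
\[
\iota_nu=(0,\dots,0,u,\phi_n^{n+1}u,\phi_n^{n+2}u,\dots),\qquad Q_nx=P_{n-1}x+\iota_nx(n),
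\]
where $u$ is the $n$th coordinate. Also, $P_0=Q_0=0$.

\begin{Thm}\label{known}
\cite[Theorem~1.1]{Bel}, \cite[Sections 2--4]{GP}
\begin{itemize}
\item[(i)] The natural map from the eventually constant sequences into $Z$ extends to a surjective operator $\Theta\colon\JJ\to Z$ with kernel $J$.
\item[(ii)] $\|P_I\|\le\sqrt2$; $P_nx\to x$ for $x\in J$; and $Q_nx\to x$ for $x\in\JJ$.
\item[(iii)] $P_nQ_n=P_n$, and the ranges $R(P_n)$ and $R(Q_n)$ are isomorphic to $X_1\oplus\dots\oplus X_n$.
\item[(iv)] If the vectors $x_j$ are supported in disjoint intervals, then $\|\sum x_j\|\le3(\sum\|x_j\|^2)^{1/2}$.
\end{itemize}
\end{Thm}

Put $\psi_n=\Theta\iota_n\colon X_n\to Z$. Then $\psi_m\phi_n^m=\psi_n$, $\|\psi_nu\|=\lim_m\|\phi_n^mu\|$ and $\Theta Q_nx=\psi_nx(n)$. The ranges $R(\psi_n)$ increase and have dense union.

A basic sequence, or a Schauder decomposition, has a \emph{lower $r$-estimate}, $r\ge1$, if there is $C$ such that $(\sum\|u_j\|^r)^{1/r}\le C\|\sum u_j\|$ for every finite sequence of successive blocks $u_j$. If $G$ has such a basis, then the basis is boundedly complete. Hence $G$ is canonically isomorphic to the dual of the space $G_*\subseteq G^*$ spanned by the biorthogonal functionals \cite[Proposition~1.b.4]{LT}. A \emph{tail} of $G$ is the closed span of all but the first few basis vectors. An operator on $G$ is upper semi-Fredholm if and only if it is bounded below on some tail. We abbreviate finite-dimensional decomposition to FDD.

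A sequence $(y_k)$ is \emph{$\ell_2$-dominated} if $\|\sum t_ky_k\|\le C(\sum|t_k|^2)^{1/2}$ for some $C$ and all scalars $t_k$.

\begin{Lemma}\label{dom}
Let $G$ have a basis with a lower $r$-estimate, $r\le2$, and let $(y_k)\subset G$ be $\ell_2$-dominated with $\inf\|y_k\|>0$. Then $r=2$, and a subsequence of $(y_k)$ is equivalent to the unit vector basis of $\ell_2$.
\end{Lemma}

\begin{proof}
The sequence is weakly null, so it has a subsequence equivalent to a seminormalised block sequence \cite[Proposition~1.a.12]{LT}. That subsequence dominates the unit vector basis of $\ell_r$.
\end{proof}

An operator $T\colon X\to W$ is \emph{improjective} if there is no factorisation $BTA=I_E$ of the identity of an infinite-dimensional space $E$; see \cite{AG}. By a \emph{surjection} we shall always mean an operator onto an infinite-dimensional Banach space. The following known facts will be used constantly.

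\begin{Lemma}\label{improj}
\leavevmode
\begin{itemize}
\item[(i)] If $T$ is improjective, then so are all products $BTA$ and all compact perturbations of $T$.
\item[(ii)] If $T\colon X\to W$ is not improjective, then $TA$ is not improjective for some $A\colon W\to X$.
\item[(iii)] A subspace of $X$ contains an infinite-dimensional subspace complemented in $X$ if and only if its inclusion is not improjective.
\item[(iv)] $X$ is superprojective if and only if no surjection defined on $X$ is improjective.
\end{itemize}
\end{Lemma}

\begin{proof}
If $B(T+K)A=I_E$ with $K$ compact, then $BTA$ is Fredholm, so the identity of a finite-codimensional subspace of $E$ factors through $T$. This gives (i). If $BTA=I_E$, then $TAB$ and $ABT$ are projections of infinite rank, the first with range inside $R(T)$ and the second with kernel containing $\ker T$. This gives (ii) and one half of each of (iii) and (iv). The other half of (iii) is clear. For that of (iv), a projection whose kernel contains that of a surjection $T$ factors through $T$.
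\end{proof}

\section{Estimates for block sequences}

For a finite interval $I=(a,b]$, let $D_I=Q_b-Q_a$. Since $Q_nQ_m=Q_{\min\{n,m\}}$, the projections $Q_n-Q_{n-1}$ form a Schauder decomposition of $\JJ$. It has a lower $2$-estimate, by the following variant of \cite[Lemma~5.7]{GP}.

\begin{Lemma}\label{lower}
If $I_1<I_2<\cdots$ are finite intervals and $x\in\JJ$, then $\sum_j\|D_{I_j}x\|^2\le\|x\|^2$.
\end{Lemma}

\begin{proof}
Let $I=(a,b]$, and let $m'$ denote the point of $[a,b]$ nearest to $m$. For $l<m$, the increment $(D_Ix)(m)-\phi_l^m(D_Ix)(l)$ is zero if $l'=m'$, and equals $\phi_{m'}^m(x(m')-\phi_{l'}^{m'}x(l'))$ otherwise. Hence $\|D_Ix\|\le\sup\{\sigma(x,S):S\subseteq[a,b]\}$. Now choose one set $S$ for each $I_j$ and take their union.
\end{proof}

A functional $f\in\JJ^*$ is \emph{supported} in $I$ if $f=fP_I$. Let $Y\subseteq\JJ^*$ be the closure of the finitely supported functionals. A \emph{block sequence in $Y$} is a sequence of non-zero functionals $f_k$ supported in successive finite intervals $I_k$. By Theorem~\ref{known}(ii), it is basic, its interval projections have norm at most $\sqrt2$, and there are vectors
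\begin{equation}\label{biorth}
y_k\in R(P_{I_k})\quad\text{with}\quad f_k(y_k)=1,\quad\|y_k\|\le2/\|f_k\|.
\end{equation}
Evaluating a finite sum $\sum f_k$ at $\sum\|f_k\|^2y_k$ and using Theorem~\ref{known}(iv), we get
\begin{equation}\label{duallower}
\Bigl(\sum\|f_k\|^2\Bigr)^{1/2}\le6\Bigl\|\sum f_k\Bigr\|.
\end{equation}
Thus block sequences in $Y$ have a lower $2$-estimate.

The next result is a version of Young's inequality, and its proof is his argument of removing one point at a time \cite{Young}.

\begin{Prop}\label{young}
Let $(g_k)_{k\ge n}$ be a basic sequence with a lower $r$-estimate, $r<2$. Let $h_k\in X_k^*$, $k\ge n$, and suppose that there is $C$ such that
\begin{equation}\label{star}
\Bigl\|\sum_{k\ge m}t_kh_k\phi_m^k\Bigr\|\le C\Bigl\|\sum_{k\ge m}t_kg_k\Bigr\|
\end{equation}
for all $m\ge n$ and all finitely non-zero $(t_k)$. Then there is $C'$ such that $|\sum t_kh_k(x(k))|\le C'\|x\|\,\|\sum t_kg_k\|$ for all such $(t_k)$ and all $x\in\JJ$.
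\end{Prop}

\begin{proof}
Let $g=\sum_{n\le k<b}t_kg_k$. For a partition $n=a_0<\dots<a_s=b$, put
\[
H_i=\sum_{a_i\le k<a_{i+1}}t_kh_k\phi_{a_i}^k\in X_{a_i}^*
\]
and consider the sum $\sum_{i<s}H_i(x(a_i))$. For the finest partition it is the quantity to be estimated. For $s=1$ its modulus is at most $C\|g\|\|x\|$.

Removing a point $a_i$, $0<i<s$, changes the sum by $H_i(d_i)$, where $d_i=x(a_i)-\phi_{a_{i-1}}^{a_i}x(a_{i-1})$. By \eqref{star} and the lower estimate, $(\sum\|H_i\|^r)^{1/r}\le C_1\|g\|$ with $C_1$ fixed, while $\sum\|d_i\|^2\le\|x\|^2$. By the inequality between the geometric and arithmetic means, some such $i$ satisfies
\[
\|H_i\|\,\|d_i\|\le(s-1)^{-1/r-1/2}C_1\|g\|\,\|x\|.
\]
We remove that point and repeat. As $1/r+1/2>1$, we may take $C'=C+C_1\sum_{s\ge1}s^{-1/r-1/2}$.
\end{proof}

The restriction $r<2$ is necessary, in the following strong sense. The proof combines a vector-valued function of Takagi--Landsberg type (see \cite{MS} for the scalar ones) with the usual supermultiplicativity argument for improving an exponent.

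\begin{Prop}\label{critical}
Let $(f_k)$ be a block sequence in $Y$ supported in $[n,\infty)$. If $\iota_n^*$ is bounded below on the closed span $[f_k]$, then $(f_k)$ has a lower $r$-estimate for some $r<2$.
\end{Prop}

\begin{proof}
Take $c>0$ with $\|f\iota_n\|>c\|f\|$ for all non-zero $f\in[f_k]$. Let $\mu(N)$ be the infimum of $\|u_1+\dots+u_N\|$ over successive blocks $u_i$ of $(f_k)$ of norm at least one. We first show that
\begin{equation}\label{log}
\mu(N)\ge c\nu\sqrt N/168\qquad\text{for }N=2^\nu.
\end{equation}

Fix such blocks, supported in adjacent intervals $I_1<\dots<I_N$ with $\min I_1=n$. For $s\in\{2,4,\dots,N\}$ and each interval $\Delta=[js,(j+1)s]$ with $0\le j<N/s$, put
\[
\tau_\Delta(i)=s^{-1/2}\max\bigl\{0,\min\{i-js,(j+1)s-i\}\bigr\},\qquad u_\Delta=\sum_{i=1}^N\tau_\Delta(i)u_i.
\]
Since $\sum_i\tau_\Delta(i)^2\ge s^2/12$, \eqref{duallower} gives $\|u_\Delta\|\ge s/24$. Choose $v_\Delta$ in the unit ball of $X_n$ with $u_\Delta(\iota_nv_\Delta)\ge cs/24$, and define
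\[
y(i)=\sum_\Delta\tau_\Delta(i)v_\Delta,\qquad 0\le i\le N.
\]
Then $y(0)=y(N)=0$. The part of this sum corresponding to a given length $s$ has norm at most $\sqrt s/2$ and Lipschitz constant at most $1/\sqrt s$. Therefore, with $d=|i-i'|$,
\[
\|y(i)-y(i')\|\le\sum_s\min\{\sqrt s,d/\sqrt s\}\le7\sqrt d.
\]

Let $x(m)=\phi_n^my(i)$ for $m\in I_i$, and $x(m)=0$ for all other $m$. The last inequality gives $\|x\|\le7\sqrt N$. Since $x$ agrees with $\iota_ny(i)$ on $I_i$,
\[
\sum_iu_i(x)=\sum_iu_i(\iota_ny(i))=\sum_\Delta u_\Delta(\iota_nv_\Delta)\ge c\nu N/24.
\]
This proves \eqref{log}.

By \eqref{log}, we can fix $N\ge2$ and $1<r_0<2$ with $\mu(N)\ge N^{1/r_0}$. Grouping blocks shows that $\mu(ab)\ge\mu(a)\mu(b)$, so $\mu(N^j)\ge N^{j/r_0}$ for all $j\ge0$. Now take any finite sequence of successive blocks whose sum has norm one, and let $\alpha_1\ge\alpha_2\ge\cdots$ be their norms in decreasing order. If $N^j\le i<N^{j+1}$, the blocks can be split into $N^j$ consecutive groups, each containing a block of norm at least $\alpha_i$. The sum of each group has norm at least $\alpha_i/\sqrt2$. Hence
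\[
\alpha_i\le\sqrt2\,N^{-j/r_0}\le\sqrt2\,(N/i)^{1/r_0},
\]
which gives a lower $r$-estimate for every $r>r_0$.
\end{proof}

\section{Lifting and approximation of operators}

In \cite[Proposition~6.2]{GP}, the identity of $Z$ is lifted to $\JJ$ when the $X_n$ are the partial sums of a suitable unconditional decomposition of $Z$. We need to lift operators whose domain is unrelated to $\Phi$.

\begin{Prop}\label{lift}
Let $F$ have an FDD $(F_k)$ with a lower $2$-estimate. For every operator $T\colon F\to Z$ there is $L\colon F\to\JJ$ such that $\Theta L=T$ and every $Q_nL$ is compact.
\end{Prop}

\begin{proof}
Since $\bigcup R(\psi_n)$ is dense, a nuclear perturbation of $T$ has the form $\psi_{b_k}U_k$ on each $F_k$, for some $b_k\in\N$ and $U_k\colon F_k\to X_{b_k}$. Nuclear operators into $Z$ lift to nuclear operators into $\JJ$, so we may assume that $T$ itself has this form.

Write $e=\sum e_k$ with $e_k\in F_k$. On $F_1\oplus\dots\oplus F_l$, the seminorms $\|\sum_{k\le l}\phi_{b_k}^cU_ke_k\|$ decrease to $\|Te\|$ as $c\to\infty$. By Dini's theorem, the convergence is uniform on the unit sphere. So there are $c_1<c_2<\cdots$, with $c_l\ge b_l$, such that
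\[
\Bigl\|\sum_{k\le l}\phi_{b_k}^{c_l}U_ke_k\Bigr\|\le(\|T\|+1)\Bigl\|\sum_{k\le l}e_k\Bigr\|
\qquad(l\in\N,\ e_k\in F_k).
\]
For finitely supported $e$, put $Le=\sum_k\iota_{c_k}\phi_{b_k}^{c_k}U_ke_k$. If $a<m$ and $I=\{k:a<c_k\le m\}$, then
\[
(Le)(m)-\phi_a^m(Le)(a)=\sum_{k\in I}\phi_{b_k}^mU_ke_k.
\]
This has norm at most $(\|T\|+1)\|\sum_{k\in I}e_k\|$, by the preceding inequality with $l=\max I$. The lower $2$-estimate now shows that $L$ is bounded. Clearly $\Theta L=T$, and $Q_nL$ vanishes on $F_k$ whenever $c_k>n$.
\end{proof}

\begin{Prop}\label{approx}
\leavevmode
\begin{itemize}
\item[(i)] Let $G$ have a basis with a lower $2$-estimate and contain no copy of $\ell_2$, and let $B\colon\JJ\to G$. Then $(BP_n)$ converges in norm to an operator $B_0$, and $B=B_0+V\Theta$ for some $V\colon Z\to G$.
\item[(ii)] Let $G$ have a basis with a lower $r$-estimate, $r<2$, and let $A\colon G_*\to\JJ$. Then $Q_nA\to A$ in norm.
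\end{itemize}
\end{Prop}

\begin{proof}
(i) If $(BP_n)$ is not Cauchy, there is a bounded sequence $(y_k)$ supported in successive intervals with $\inf\|By_k\|>0$. By Theorem~\ref{known}(iv), $(By_k)$ is $\ell_2$-dominated, contrary to Lemma~\ref{dom}. So the limit $B_0$ exists, and $B-B_0$ vanishes on $J=\ker\Theta$.

(ii) As $Q_nA\to A$ pointwise, it suffices to show that $(Q_nA)$ is Cauchy. If it is not, there are successive intervals $I_k$ and norm-one $\xi_k\in\JJ^*$ with $\inf\|\xi_kD_{I_k}A\|>0$. By Lemma~\ref{lower}, the sequence $(\xi_kD_{I_k}A)$ in $(G_*)^*\simeq G$ is $\ell_2$-dominated, again contrary to Lemma~\ref{dom}.
\end{proof}

The proof of (i) also applies to functionals, and gives
\begin{equation}\label{dual}
\JJ^*=Y\oplus\Theta^*(Z^*).
\end{equation}
In particular, restriction to $J$ is an isomorphism of $Y$ onto $J^*$, and we identify these two spaces.

\section{Subspaces of $\JJ(\Phi)$}

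The first result extends the main step of \cite[Theorem~5.2]{GP} from $J$ to $\JJ$. Its second alternative cannot occur for subspaces of $J$.

\begin{Prop}\label{dich}
Let $M$ be an infinite-dimensional subspace of $\JJ$ such that every $Q_n|_M$ is strictly singular. Then $M$ contains either
\begin{itemize}
\item[(i)] a copy of $\ell_2$ complemented in $\JJ$; or
\item[(ii)] an infinite-dimensional subspace on which $\Theta$ is an isomorphism, which has a basis with a lower $2$-estimate and contains no copy of $\ell_2$.
\end{itemize}
\end{Prop}

\begin{proof}
By induction, choose norm-one $x_k'\in M$ and successive intervals $I_k$ such that the vectors $x_k=D_{I_k}x_k'$ satisfy $\sum\|x_k'-x_k\|<1/2$. Take $\xi_k\in\JJ^*$ with $\|\xi_k\|\le2$ and $\xi_k(x_k)=1$. Then
\[
Ux=x+\sum_k\xi_k(D_{I_k}x)(x_k'-x_k)
\]
defines an automorphism of $\JJ$ which is a compact perturbation of the identity and maps $N=[x_k]$ into $M$. By Lemma~\ref{lower}, $(x_k)$ has a lower $2$-estimate.

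Suppose that $N$ contains $\ell_2$. Then some normalised block sequence $(y_k)$ of $(x_k)$ is equivalent to the unit vector basis of $\ell_2$. We have $y_k=D_{I_k'}y_k$ for successive intervals $I_k'$. If $\eta_k\in\JJ^*$ and $\|\eta_k\|=\eta_k(y_k)=1$, Lemma~\ref{lower} shows that $x\mapsto\sum\eta_k(D_{I_k'}x)y_k$ is a bounded projection onto $[y_k]$. Thus $U([y_k])$ satisfies (i).

Suppose that $N$ does not contain $\ell_2$. We claim that $\Theta$ is bounded below on a tail of $N$. Otherwise there is a normalised block sequence $(y_k)$ of $(x_k)$ with $\|\Theta y_k\|<2^{-k}$. Each $y_k$ is eventually constant, so for large $m$
\[
\|y_k-P_my_k\|=\|y_k(m+1)\|<2^{-k}.
\]
The first non-zero coordinate of $y_k$ has index tending to infinity. So a subsequence of $(y_k)$ is a summable perturbation of a bounded sequence supported in disjoint intervals, and is therefore $\ell_2$-dominated. This contradicts Lemma~\ref{dom} and proves the claim. Hence $\Theta|_N$ and its compact perturbation $\Theta U|_N$ are upper semi-Fredholm, and the image under $U$ of a tail of $N$ satisfies (ii).
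\end{proof}

\begin{Thm}\label{sub}
The space $\JJ(\Phi)$ is subprojective if and only if
\begin{itemize}
\item[(a)] every $X_n$ is subprojective; and
\item[(b)] every infinite-dimensional subspace of $Z$ that has a basis with a lower $2$-estimate and contains no copy of $\ell_2$ contains an infinite-dimensional subspace complemented in $Z$.
\end{itemize}
\end{Thm}

\begin{proof}
Assume (a) and (b), and let $M\subseteq\JJ$ be infinite-dimensional. If some $Q_n|_M$ is not strictly singular, then it is not improjective, because $R(Q_n)$ is subprojective. Otherwise Proposition~\ref{dich} applies. In case (i) there is nothing to prove, and in case (ii) $\Theta|_M$ is not improjective by (b). Thus the inclusion of $M$ is never improjective.

Conversely, assume that $\JJ$ is subprojective. Then (a) is clear. Let $N$ be a subspace as in (b), with inclusion $j\colon N\to Z$, and let $L\colon N\to\JJ$ be the lifting of $j$ given by Proposition~\ref{lift}. As $L$ is an isomorphic embedding, there is an operator $B\colon\JJ\to N$ such that $BL$ is a projection of infinite rank. Write $B=B_0+V\Theta$ as in Proposition~\ref{approx}(i). The operator $B_0L=\lim BP_nQ_nL$ is compact, so $Vj=BL-B_0L$ is not improjective. Hence neither is $j$, which proves (b).
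\end{proof}

Condition (b) holds if $Z$ is subprojective. It is vacuous if $\Theta$ is strictly singular, by Proposition~\ref{lift}. So the theorem contains \cite[Propositions 5.5 and~5.6]{GP}. Condition (b) is also vacuous if $Z$ is hereditarily $\ell_2$, a case that is not covered by the earlier results (see Section~\ref{chain}).

\begin{Cor}\label{her}
The space $\JJ(\Phi)$ is hereditarily $\ell_2$ if and only if every $X_n$ is, and every basic sequence in $Z$ with a lower $2$-estimate spans a subspace containing $\ell_2$.
\end{Cor}

\begin{proof}
Necessity follows from Proposition~\ref{lift}. Sufficiency follows from Proposition~\ref{dich}, because being hereditarily $\ell_2$ is a three-space property \cite{CG} and so passes to each $R(Q_n)$.
\end{proof}

\section{Quotients of $J(\Phi)$ and $\JJ(\Phi)$}

Let $f=(f_k)$ be a block sequence in $Y$ and $G=[f_k]$. Define $\hat q_f\colon\JJ\to G^*$ by $\la\hat q_fx,g\ra=g(x)$. Each $\hat q_fP_m$ has finite rank and takes values in $G_*$, so $\hat q_f$ restricts to an operator $q_f\colon J\to G_*$. The conjugate of $q_f$ is the inclusion of $G$ in $J^*$, so $q_f$ is a surjection.

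We call a block sequence $(f_k)_{k\ge n}$ in $Y$ \emph{rigid} if each $f_k$ is supported in $[k,\infty)$ and $\iota_n^*$ is bounded below on $[f_k]$. By Proposition~\ref{critical}, it then has a lower $r$-estimate for some $r<2$.

\begin{Lemma}\label{reduce}
Suppose that every $X_n$ is superprojective, and let $q\colon J\to W$ be an improjective surjection. Then there are a rigid sequence $f$ and an operator $\pi\colon W\to[f_k]_*$ such that $q_f-\pi q$ is compact. In particular, $q_f$ is improjective.
\end{Lemma}

\begin{proof}
Since $R(P_m)$ is superprojective, no $qP_m$ is onto $W$, so no $P_m^*q^*$ is bounded below. By induction we find $g_k\in W^*$ and a normalised block sequence $f=(f_k)$ in $Y$ with $\sum\|q^*g_k-f_k\|<1/2$. With $y_k$ as in \eqref{biorth}, put
\[
Ux=x+\sum_k(q^*g_k-f_k)(x)\,y_k\qquad(x\in J).
\]
Then $U$ is a compact perturbation of the identity and $f_kU=q^*g_k$. If $f'$ is any block sequence of $f$, then $q_{f'}U$ vanishes on $\ker q$, so $q_{f'}U=\pi q$ for some $\pi$. Thus $q_{f'}-\pi q$ is compact and $q_{f'}$ is improjective.

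It now suffices to show that some $\iota_n^*$ is bounded below on a tail of $[f_k]$, because a further tail, indexed by $k\ge n$, is then rigid. Suppose not. Then there are $1=n_0<n_1<\cdots$ and a normalised block sequence $f'$ of $f$ such that $f_k'$ is supported in $I_k=(n_{k-1},n_k]$ and $\|f_k'\iota_{n_{k-1}}\|<2^{-k}$. For $x\in\JJ$,
\[
f_k'(x)=f_k'(Q_{n_k}x)=f_k'(D_{I_k}x)+f_k'\bigl(\iota_{n_{k-1}}x(n_{k-1})\bigr).
\]
By Lemma~\ref{lower}, $(\sum|f_k'(x)|^2)^{1/2}\le2\|x\|$. Together with \eqref{duallower}, this shows that $(f_k')$ is equivalent to the unit vector basis of $\ell_2$, and hence so is the biorthogonal basis $(w_k)$ of $[f_k']_*$. Choose $y_k'$ for $f_k'$ as in \eqref{biorth}. By Theorem~\ref{known}(iv), $w_k\mapsto y_k'$ defines a bounded right inverse of $q_{f'}$, a contradiction.
\end{proof}

We next describe rigid sequences in terms of the spaces $X_n$ and the operators $\phi_n$ alone.

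\begin{Def}
A \emph{thread} of $\Phi$ is a sequence $(h_k)_{k\ge n}$, with $n\in\N$ and $h_k\in X_k^*$, such that the functionals $g_k=h_k\phi_n^k$ form a basic sequence in $X_n^*$ with a lower $r$-estimate for some $r<2$, and \eqref{star} holds for some $C$.
\end{Def}

Given a thread, let $G=[g_k]$. For $m\in\N$, define $T_m\colon X_m\to G^*$ by
\[
\la T_mu,g_k\ra=h_k(\phi_m^ku)\quad\text{if }k\ge m,\qquad\la T_mu,g_k\ra=0\quad\text{if }k<m.
\]
These operators are uniformly bounded by \eqref{star}, and $T_l\phi_m^l-T_m$ has finite rank for $m\le l$.

\begin{Def}
The thread is \emph{removable} if there are a Banach space $E$ and operators $A_m\colon E\to X_m$ such that $\sum\|A_m\|<\infty$, $\sum\psi_mA_m=0$, and $\sum T_mA_m$ is an operator into $G_*$ that is not improjective.
\end{Def}

\begin{Lemma}\label{thread}
If $(f_k)_{k\ge n}$ is rigid, then $(f_k\iota_k)_{k\ge n}$ is a thread, and every thread is obtained in this way. This thread is removable if and only if $q_f$ is not improjective.
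\end{Lemma}

\begin{proof}
Put $h_k=f_k\iota_k$. Since $f_k$ is supported in $[k,\infty)$, we have $h_k\phi_m^k=f_k\iota_m$ for $m\le k$. So the sequence $g_k=f_k\iota_n$ is equivalent to $(f_k)$, and \eqref{star} follows from $\|\iota_m\|\le1$. Conversely, given a thread, put $f_k(x)=h_k(x(k))$. Then $f_k\iota_k=h_k$ and $f_k\iota_n=g_k$, and $(f_k)$ is rigid by Proposition~\ref{young}.

Identify $G$ with $[f_k]$. The operators $\hat q_f\iota_m-T_m$ are uniformly bounded, have finite rank and take values in $G_*$. Suppose that $\sum\|A_m\|<\infty$ and $\sum\psi_mA_m=0$. Then $A'=\sum\iota_mA_m$ takes values in $J$, and $\sum T_mA_m$ is an operator into $G_*$ which differs from $q_fA'$ by a compact operator. Thus $q_f$ is not improjective if the thread is removable.

Now suppose that $q_f$ is not improjective, and take $A\colon G_*\to J$ such that $q_fA$ is not improjective. By Proposition~\ref{approx}(ii), there are $0=m_0<m_1<\cdots$ with $\sum_i\|A-Q_{m_i}A\|<\infty$. For $i\ge1$, put
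\[
A_{m_i}w=(Aw)(m_i)-\phi_{m_{i-1}}^{m_i}(Aw)(m_{i-1}),
\]
and let all other $A_m$ be zero. Then $A_{m_i}w$ is a coordinate of $(A-Q_{m_{i-1}}A)w$, so $\sum\|A_m\|<\infty$. Let $A'=\sum\iota_mA_m$. By telescoping, the operator $\sum_{i\le l}\iota_{m_i}A_{m_i}-Q_{m_l}A$ takes values in $R(P_{m_l})$, and it converges in norm to $A'-A$ as $l\to\infty$. Hence $\sum\psi_mA_m=\Theta A'=\Theta A=0$, and $q_f(A'-A)$ is compact. So $q_fA'$ is not improjective, and by the previous paragraph neither is $\sum T_mA_m$.
\end{proof}

\begin{Thm}\label{superJ}
The space $J(\Phi)$ is superprojective if and only if every $X_n$ is superprojective and every thread of $\Phi$ is removable.
\end{Thm}

\begin{proof}
If $J$ is superprojective, then so are its quotients $X_n$, and no $q_f$ is improjective. Hence all threads are removable by Lemma~\ref{thread}. If the $X_n$ are superprojective and $J$ is not, Lemmas \ref{reduce} and~\ref{thread} give a thread that is not removable.
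\end{proof}

Removable threads do occur. If $X_n=c_0$ and $\phi_n$ is the left shift for $n\ge1$, then $h_k=e_1^*$, $k\ge1$, is a thread. It is removable because $\psi_1=0$ and $T_1$ is the identity of $c_0$. On the other hand, we shall see that no thread is removable when the $\phi_n$ are isometric embeddings.

\begin{Cor}\label{positive}
Let every $X_n$ be superprojective. Then $J(\Phi)$ is superprojective if every $X_n^*$ has type $2$, and also if $\phi_m^*$ is strictly singular for infinitely many $m$. In particular, this holds if the $X_n$ are finite-dimensional.
\end{Cor}

\begin{proof}
There are no threads in either case. A space of type $2$ contains no basic sequence with a lower $r$-estimate for $r<2$. If $(h_k)_{k\ge n}$ is a thread and $m\ge n$, then \eqref{star} shows that $(\phi_n^{m+1})^*$ is bounded below on the infinite-dimensional space $[h_k\phi_{m+1}^k:k>m]$. So $\phi_m^*$ is not strictly singular.
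\end{proof}

To deal with $\JJ$ we use a standard biorthogonal construction; compare \cite[Lemma~2.6]{GP3}.

\begin{Lemma}\label{nuclear}
Let $q\colon X\to W$ be an operator, and let $M_1\subseteq M_2\subseteq\cdots$ be subspaces of $X$ such that each $q(M_n)$ has infinite algebraic codimension in $W$. Then there is a surjection $\pi$ defined on $W$ such that every $\pi q|_{M_n}$ is nuclear.
\end{Lemma}

\begin{proof}
Suppose that a biorthogonal system $(w_i,g_i)_{i<k}$ in $W\times W^*$ has been chosen, and let $R_kw=w-\sum_{i<k}g_i(w)w_i$. Since $q(M_k)+[w_i:i<k]\ne W$, there is a norm-one $g_k$ which vanishes on $[w_i:i<k]$ and satisfies $\|g_kq|_{M_k}\|\le2^{-k}/\|R_k\|$. Put $w_k=R_kw$, where $\|w\|\le2$ and $g_k(w)=1$. Let $\pi$ be the quotient map with kernel $\bigcap\ker g_k$. Then $\pi qx=\sum g_k(qx)\pi w_k$ is a nuclear representation on each $M_n$.
\end{proof}

\begin{Thm}\label{superJJ}
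The space $\JJ(\Phi)$ is superprojective if and only if
\begin{itemize}
\item[(a)] $Z$ and every $X_n$ are superprojective;
\item[(b)] $Z^*$ contains no basic sequence with a lower $r$-estimate for any $r<2$; and
\item[(c)] if $T\colon Z\to W$ is a surjection and every $T\psi_n$ is compact, then some infinite-dimensional complemented subspace of $W$ embeds complementably in a space having an FDD with a lower $2$-estimate.
\end{itemize}
\end{Thm}

\begin{proof}
Suppose that $\JJ$ is superprojective. Then (a) holds, as these spaces are quotients of $\JJ$.

Assume that $(g_k)_{k\ge1}\subset Z^*$ violates (b), and let $G=[g_k]$. The functionals $h_k=g_k\psi_k$ satisfy \eqref{star}, since $h_k\phi_m^k=g_k\psi_m$. By Proposition~\ref{young}, $Vg_k=g_k\Theta Q_k$ defines an operator $V\colon G\to Y$. Define $q\colon\JJ\to G^*$ by $\la qx,g\ra=(\Theta^*g-Vg)(x)$, so that
\[
\la qx,g_k\ra=g_k\bigl(\Theta(x-Q_kx)\bigr).
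\]
Each $qQ_m$ has finite rank and takes values in $G_*$, so $q$ maps $\JJ$ into $G_*$. Its conjugate $\Theta^*|_G-V$ is bounded below by \eqref{dual}, so $q$ is onto $G_*$. For every $A\colon G_*\to\JJ$, the operator $qA=\lim qQ_mA$ is compact by Proposition~\ref{approx}(ii). By Lemma~\ref{improj}(ii), $q$ is improjective. This contradiction proves (b).

Let $T$ be as in (c). Then $W$ is separable, so there is a surjection $\pi\colon W\to W_0$ onto a space with a basis, by the Johnson--Rosenthal theorem \cite[Theorem~1.b.7]{LT}. Put $S=\pi T\Theta$. Each $SQ_n$ is compact, so there are finite-rank operators $S_n\colon\JJ\to W_0$ with $\|S_n-S(Q_n-Q_{n-1})\|\le2^{-n}$. Let $F$ be the completion of the finitely non-zero sequences $(y_n)$, $y_n\in R(S_n)$, under the norm
\[
\sup\Bigl\{\Bigl(\sum_j\Bigl\|\sum_{n\in I_j}y_n\Bigr\|^2\Bigr)^{1/2}:I_1<I_2<\cdots\text{ finite intervals}\Bigr\}.
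\]
The natural FDD of $F$ has a lower $2$-estimate. By Lemma~\ref{lower},
\[
\|(S_nx)_{a<n\le b}\|_F\le\|S\|\,\|D_{(a,b]}x\|+2^{-a}\|x\|,
\]
so $x\mapsto(S_nx)_n$ is an operator from $\JJ$ into $F$. Composing it with the summation map $F\to W_0$ gives a compact perturbation of $S$. As $\JJ$ is superprojective, $BSA=I_E$ for some infinite-dimensional $E$. The identity of a finite-codimensional subspace of $E$ then factors through both $W$ and $F$, which proves (c).

Conversely, assume (a), (b) and (c). We first show that $T\Theta$ is not improjective for any $T$ as in (c). Composing $T$ with a projection, we may assume that $W$ itself is complemented in a space having an FDD with a lower $2$-estimate. By (a), $BTA=I_E$ for some infinite-dimensional $E$. By Proposition~\ref{lift}, $AB=\Theta L$ for some $L\colon W\to\JJ$. Then $B(T\Theta)LTA=I_E$, as required.

Suppose now that $q\colon\JJ\to W$ is an improjective surjection. Recall that an operator range of finite codimension is closed and complemented. As $R(Q_n)$ is superprojective, its image under $q$ must have infinite codimension. By Lemma~\ref{nuclear}, we may assume that every $qQ_n$ is compact, and hence so is every $q\iota_n$. There are two cases.

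If $q(J)$ has infinite codimension, we may also assume that $q|_J$ is nuclear. Let $K\colon\JJ\to W$ be a nuclear extension of $q|_J$. Then $q-K=T\Theta$, where $T$ has closed range of finite codimension and every $T\psi_n=(q-K)\iota_n$ is compact. Regarded as a surjection onto its range, $T$ is as in (c), and yet $T\Theta$ is improjective. We have just seen that this is impossible.

If $q(J)$ has finite codimension, we may assume that $q(J)=W$. Apply Lemma~\ref{reduce} to $q|_J$ to obtain a rigid sequence $(f_k)_{k\ge n}$ and an operator $\pi$, and let $G=[f_k]$. By \eqref{dual},
\[
(\pi q)^*=V_0+\Theta^*V_1,\qquad V_0\colon G\to Y,\quad V_1\colon G\to Z^*.
\]
Here $V_0=(\pi q|_J)^*$ is a compact perturbation of the inclusion $q_f^*$. Hence
\[
\psi_n^*V_1=(\pi q\iota_n)^*-\iota_n^*V_0
\]
is a compact perturbation of the isomorphic embedding $-\iota_n^*|_G$. It follows that $V_1$ is upper semi-Fredholm, so a tail of $G$ embeds in $Z^*$. By Proposition~\ref{critical}, this contradicts (b).
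\end{proof}

\section{The dense subspace chain case}\label{chain}

Suppose now that $X_1\subseteq X_2\subseteq\cdots$ are subspaces of a Banach space with dense union, and that the $\phi_n$ are the inclusions. Then $Z$ is the given space and the $\psi_n$ are the inclusions too.

\begin{Prop}\label{nothread}
In this case, $J(\Phi)$ is superprojective if and only if every $X_n$ is superprojective and $\Phi$ has no thread.
\end{Prop}

\begin{proof}
By Theorem~\ref{superJ}, it suffices to show that no thread is removable. Let $\sum\|A_m\|<\infty$ and $\sum\psi_mA_m=0$. The operator $\sum_{m\le l}T_mA_m$ differs from $T_l\sum_{m\le l}\phi_m^lA_m$ by a finite-rank operator, and
\[
\Bigl\|\sum_{m\le l}\phi_m^lA_m\Bigr\|=\Bigl\|\sum_{m\le l}\psi_mA_m\Bigr\|\longrightarrow0.
\]
So $\sum T_mA_m$ is compact, and therefore improjective.
\end{proof}

Write $J(X)$ for the space obtained when $X_n=X$ for all $n\ge1$. Condition \eqref{star} is then automatic, so a thread is just a basic sequence in $X^*$ with a lower $r$-estimate for some $r<2$. This gives the negative answer to the question in \cite{GP}.

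\begin{Cor}\label{JX}
The space $J(X)$ is superprojective if and only if $X$ is superprojective and $X^*$ contains no basic sequence with a lower $r$-estimate for any $r<2$. In particular, $J(c_0)$ is not superprojective, and $J(\ell_p)$ is superprojective if and only if $1<p\le2$.
\end{Cor}

For $X=c_0$ or $X=\ell_p$, $2<p<\infty$, the proof gives an explicit improjective surjection of $J(X)$ onto $X$, namely the diagonal map $x\mapsto(e_k^*(x(k)))_{k\in\N}$.

At the other extreme, the $X_n$ may be finite-dimensional, in which case $\JJ=J^{**}$ \cite[Theorem~1.1]{Bel}. Then $J$ is superprojective by Corollary~\ref{positive}, and the behaviour of $\Theta$ depends only on $Z$.

\begin{Cor}\label{fd}
Let every $X_n$ be finite-dimensional.
\begin{itemize}
\item[(i)] $\Theta$ is strictly singular if and only if $Z$ contains no basic sequence with a lower $2$-estimate.
\item[(ii)] $J$ is complemented in $\JJ$ if and only if $Z$ embeds complementably in a space having an FDD with a lower $2$-estimate.
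\end{itemize}
\end{Cor}

\begin{proof}
By Lemma~\ref{lower}, $\JJ$ has an FDD with a lower $2$-estimate. By Proposition~\ref{dich}, each of its infinite-dimensional subspaces contains a basic sequence with a lower $2$-estimate. This gives sufficiency in (i) and necessity in (ii). The other two implications follow from Proposition~\ref{lift}.
\end{proof}

We end with some examples, all with finite-dimensional $X_n$. Let $Z$ be the Kalton--Peck space $Z_2$ \cite{KP}. It is hereditarily $\ell_2$, being an extension of $\ell_2$ by $\ell_2$, but it is not subprojective \cite[Proposition~2.8]{OS}. By Theorem~\ref{sub} and Corollary~\ref{her}, $\JJ$ is subprojective and hereditarily $\ell_2$. Yet $Z$ contains a copy of $\ell_2$ with no infinite-dimensional subspace complemented in $Z$, and this copy lifts to $\JJ$ by Proposition~\ref{lift}. So neither hypothesis of \cite{GP} holds, and $\Theta$ is not a subprojective operator in the sense of \cite{GP3}.

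For $Z=C[0,1]$, the space $\JJ$ is not subprojective. Indeed, $Z$ contains $\ell_1$, while its infinite-dimensional complemented subspaces all contain $c_0$ \cite{Pel}, so condition (b) of Theorem~\ref{sub} fails. Finally, for $Z=\ell_p$ with $1\le p<\infty$, the space $\JJ$ is always subprojective, and Theorem~\ref{superJJ} shows that it is superprojective if and only if $1<p\le2$.

\end{document}
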